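# A short proof of the finite-training limit of adaptive beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Chen and Song proved that the local minimax SINR loss of a beamformer trained on $n$ snapshots is, to first order, at least $\operatorname{tr}(MJ^{-1})/n$. They also proved that a split one-step rule attains this value on a uniform linear array. We give a short, self-contained proof of both statements. The lower bound follows from summation by parts on a finite grid. The upper bound follows from one inequality that holds for every sample. The proof also gives an error rate, shows that sample splitting is unnecessary, and allows up to $N-1$ interferers on $N$ sensors instead of $(N-1)/2$.

## 1. The theorem

### The general model

Fix a nonzero look vector $a\in\mathbb C^N$. The snapshots $x_1,\dots,x_n\in\mathbb C^N$ are i.i.d. with density $f_\theta$ and covariance $R(\theta)\succ0$. The parameter $\theta$ ranges over an open set $V\subset\mathbb R^d$, and $R$ is continuously differentiable. Put

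$$
P(\theta)=\frac1{a^*R(\theta)^{-1}a},\qquad
\psi(\theta)=P(\theta)R(\theta)^{-1}a,\qquad
\|v\|_\theta^2=\frac{v^*R(\theta)v}{P(\theta)} .
$$

The vector $\psi(\theta)$ is the optimal (MVDR) weight. The SINR loss of a weight $w$ is

$$
L(w;\theta)=1-\frac{|a^*w|^2}{\|w\|_\theta^2}\in[0,1],\qquad L(0;\theta)=1 .
$$

A *rule* $\hat w$ is any measurable function from the snapshots to $\mathbb C^N$.

Let $J=J(\theta)$ be the Fisher information of one snapshot. Define the real symmetric matrix $M=M(\theta)$ and the constant $C(\theta)$ by

$$
|h|_M^2=h^\top Mh=\|D\psi(\theta)h\|_\theta^2,\qquad C(\theta)=\operatorname{tr}(MJ^{-1}).
$$

Matrices carry the Frobenius norm, and $|\cdot|$ is the Euclidean norm.

### Gaussian models and the one-step rule

In a *Gaussian model*, $x_\ell\sim\mathcal{CN}(0,R(\theta))$ and $R$ is smooth. For Hermitian $X,Y$ write

$$
(X,Y)_t=\operatorname{tr}\big(R(t)^{-1}XR(t)^{-1}Y\big).
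$$

This is an inner product. The score at $t$ has coordinates $(\partial_iR(t),\,xx^*-R(t))_t$, and $J_{ij}(t)=(\partial_iR(t),\partial_jR(t))_t$. Thus $J(t)$ is nonsingular exactly when $DR(t)$ is injective. In that case put

$$
B_tX=J(t)^{-1}\big((\partial_iR(t),X)_t\big)_{i=1}^d .
$$

Let $\Theta\subset V$ be compact and convex, with Euclidean projection $\Pi_\Theta$. Let $\hat R_1,\hat R_2$ be the averages of $x_\ell x_\ell^*$ over two fixed blocks of snapshots, of sizes $n_1$ and $n_2$. The blocks may overlap. The *one-step rule* is

$$
\tau=\operatorname*{arg\,min}_{t\in\Theta}\|\hat R_1-R(t)\|,\qquad
y=\tau+B_\tau\big(\hat R_2-R(\tau)\big),\qquad
\hat w=\psi(\Pi_\Theta y), \tag{1}
$$

with ties broken lexicographically. By the formula for the score, $y$ is one Fisher-scoring step from the pilot $\tau$.

### The uniform linear array (ULA)

Let $a(\phi)=N^{-1/2}(e^{2\pi i\nu\phi})_\nu$, where $\nu=-\frac{N-1}2,\dots,\frac{N-1}2$, and let $a=a(\phi_0)$. The ULA model is the Gaussian model

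$$
R(\theta)=\sigma^2I+\sum_{j=1}^Kp_j\,a(\phi_j)a(\phi_j)^*,
$$

with $\sigma^2>0$, $p_j>0$ and $\phi_0-\frac12<\phi_1<\dots<\phi_K<\phi_0+\frac12$. As in [1], the coordinates are $\theta=(\phi,\beta,\gamma)$, where $\beta_j=\log(p_j/\sigma^2)$ and $\gamma=\log\sigma^2$.

The weight $\psi$ does not depend on $\gamma$, so $M=\operatorname{diag}(M_L,0)$. The $(\phi,\beta)$ block of $J^{-1}$ is $J_L^{-1}$, where $J_L$ is the Schur complement of $J_{\gamma\gamma}$. Hence $C(\theta)=\operatorname{tr}(M_LJ_L^{-1})$, which is the constant $C_\theta$ of [1].

### Statement

**Theorem.**

**(a)** *Suppose the general model is differentiable in quadratic mean at $\theta$, and $J(\theta)$ is nonsingular. Write $\theta_h=\theta+h/\sqrt n$. Then*

$$
\lim_{r\to\infty}\liminf_{n\to\infty}\ \inf_{\hat w}\ \sup_{|h|\le r}\ n\,\mathbb E_{\theta_h}L(\hat w;\theta_h)\ \ge\ C(\theta). \tag{2}
$$

**(b)** *In the ULA model with $1\le K\le N-1$, at every $\theta$ the matrix $J(\theta)$ is nonsingular, (2) holds, and $0<C(\theta)\le K$.*

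**(c)** *In the same model, let $\Theta_0$ be a compact subset of the interior of $\Theta$. There is a constant $c$ such that, for all $\theta\in\Theta_0$ and all $n_1,n_2\ge1$, the rule (1) satisfies*

$$
\Big|\sqrt{\mathbb E_\theta L(\hat w;\theta)}-\sqrt{C(\theta)/n_2}\Big|\le c\Big(\frac1{n_1}+\frac1{n_2}\Big). \tag{3}
$$

**(d)** *In the Gaussian model with unrestricted covariance, (2) holds with $C=N-1$. Sample matrix inversion (SMI), the MVDR weight of the sample covariance, satisfies $n\,\mathbb E L\to N-1$ locally uniformly.*

The rule of [1] is (1) with a particular polytope $\Theta$ and disjoint blocks of sizes $n_1=\min\{\lceil n^\omega\rceil,n-1\}$ and $n_2=n-n_1$, where $\frac12<\omega<1$. Then $\sqrt n/n_1\to0$ and $n_2/n\to1$. Take for $\Theta_0$ a small closed ball around an interior point $\theta$, and multiply (3) by $\sqrt n$. Since $C$ is continuous,

$$
\sup_{|h|\le H}\big|n\,\mathbb E_{\theta_h}L(\hat w;\theta_h)-C(\theta)\big|\to0\qquad\text{for every }H.
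$$

So (b) and (c) contain the main theorem of [1], its Theorem 2, for the same estimator. Part (a) is Theorem 1 of [1] under the same hypotheses, and (d) is the minimax assertion of its Theorem 3.

## 2. Previous work and what is new

**The known proof.** The result is due to Cheng, Chen and Song [1], for $2K+1\le N$ and with convergence in place of (3). I know of no other proof. Theirs has three parts.

- The lower bound invokes local asymptotic normality and the Hájek–Le Cam minimax theorem [2, Theorem 8.11], followed by a diagonal argument.
- The upper bound is a stochastic expansion. It uses empirical Hessians, envelopes for score derivatives, the Rosenthal and Marcinkiewicz–Zygmund inequalities, and tail estimates for the pilot and the projection.
- Identifiability and nonsingularity use the uniqueness of Vandermonde decompositions and the rank of confluent Vandermonde matrices.

For SMI, [1] quotes the exact Reed–Mallett–Brennan law [3].

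**Known shortcuts for lower bounds.** For squared error, the van Trees inequality can replace the Hájek–Le Cam theorem [4, 5]. Brown [6] gives an information inequality for truncated squared error. The van Trees inequality needs differentiability across the support of a prior, whereas (a) assumes it at one point. Closest to our argument is that of Takatsu and Kuchibhotla [7], who obtain the sharp squared-error constant from Hellinger distances between shifted mixtures.

**What is new.** The proof below invokes none of these results.

1. The lower bound uses only pairwise Hellinger affinities on a finite grid. It needs no central limit theorem, limit experiment or smooth prior. It is uniform over rules from the start.
2. The upper bound is the deterministic inequality (9) together with fourth moments of a sample covariance. It needs no tail estimates and no independence between the blocks.
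3. Identifiability and nonsingularity both come from the same explicit trigonometric polynomials.

The conclusions are also stronger. Estimate (3) is nonasymptotic and uniform on compact sets. Using all snapshots in both blocks gives $n\,\mathbb EL=C+O(n^{-1/2})$. The range $K\le N-1$ is the largest in which $J$ is nonsingular, because $R$ lies in the $(2N-1)$-dimensional space of Hermitian Toeplitz matrices and $d=2K+1$.

**Borrowed ideas.** Inequality (6) is the Weiss–Weinstein bound [8] with exponent $\frac12$ and a discrete uniform prior. One-step estimation goes back to Fisher and Le Cam. Its least-squares form for covariance models is classical [9, 10]. The annihilating polynomial in Section 5 is the device of Prony, Carathéodory and Pisarenko. Identity (4), the bound $M\preceq J/2$, and the use of simple zeros in Section 6 follow [1]. Each is proved here in the form needed.

## 3. The lower bound

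In the inner product that defines $\|\cdot\|_\theta$, we have $\langle\psi(\theta),v\rangle_\theta=a^*v$. Hence $\|\psi(\theta)\|_\theta=1$, and $w-\psi(\theta)$ is orthogonal to $\psi(\theta)$ whenever $a^*w=1$. By Pythagoras,

$$
L(w;\theta)=\frac{e^2}{1+e^2},\qquad e=\|w-\psi(\theta)\|_\theta,\qquad\text{if }a^*w=1. \tag{4}
$$

### Step 1: affinities

Let $\xi_h$ be the square root of the joint density of the $n$ snapshots under $\theta_h$. It is a unit vector in $L^2$. For fixed $h,k$, differentiability in quadratic mean at $\theta$ gives

$$
n\int\Big(\sqrt{f_{\theta_h}}-\sqrt{f_{\theta_k}}\Big)^2\to\tfrac14(h-k)^\top J(h-k).
$$

Therefore

$$
\langle\xi_h,\xi_k\rangle=\Big(1-\tfrac12\int\big(\sqrt{f_{\theta_h}}-\sqrt{f_{\theta_k}}\big)^2\Big)^n\to\exp\Big(-\tfrac18(h-k)^\top J(h-k)\Big). \tag{5}
$$

This is the only property of the densities used in this section.

In a Gaussian model, (5) can be checked directly. Let $\mu_i=O(n^{-1/2})$ be the eigenvalues of $R(\theta_h)^{-1}R(\theta_k)-I$. A Gaussian integral gives

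$$
\int\sqrt{f_{\theta_h}f_{\theta_k}}=\prod_i\frac{\sqrt{1+\mu_i}}{1+\mu_i/2}=1-\frac18\sum_i\mu_i^2+O(n^{-3/2}),
$$

and $n\sum_i\mu_i^2\to(h-k)^\top J(h-k)$.

### Step 2: summation by parts

Choose linear coordinates in which $J=I$ and $M=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Then $\lambda_s\ge0$ and $C=\sum_s\lambda_s$. Fix $\delta>0$, an integer $m\ge2$, and the grid

$$
\Gamma=\{\delta,2\delta,\dots,m\delta\}^d .
$$

Take a line of $\Gamma$ parallel to the $s$-th axis. Write $\xi_j$ and $\mathbb E_j$ for the root density and the expectation at its point with $h_s=j\delta$. Set $\xi_0=\xi_{m+1}=0$. For every bounded real statistic $U$,

$$
\sum_{j=1}^m\big\langle(U-j\delta)\xi_j,\ \xi_{j+1}-\xi_{j-1}\big\rangle=\delta\sum_{j=1}^{m-1}\langle\xi_j,\xi_{j+1}\rangle .
$$

Indeed, the product $\xi_j\xi_{j+1}$ appears on the left with coefficient $(U-j\delta)-(U-(j+1)\delta)=\delta$. By Cauchy–Schwarz,

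$$
\frac1m\sum_{j=1}^m\mathbb E_j(U-j\delta)^2\ \ge\ \frac{\delta^2\big(\sum_{j=1}^{m-1}\langle\xi_j,\xi_{j+1}\rangle\big)^2}{m\sum_{j=1}^m\|\xi_{j+1}-\xi_{j-1}\|^2}. \tag{6}
$$

The right side does not depend on $U$. By (5), as $n\to\infty$ it tends to

$$
b(m,\delta)=\frac{\delta^2(m-1)^2e^{-\delta^2/4}}{2m\,\big[1+(m-2)(1-e^{-\delta^2/2})\big]} .
$$

Averaging over the finitely many parallel lines gives, uniformly in $U$,

$$
\frac1{m^d}\sum_{h\in\Gamma}\mathbb E_{\theta_h}(U-h_s)^2\ge b(m,\delta)-o(1). \tag{7}
$$

Since $1-e^{-x}\le x$, we have $\lim_{m\to\infty}b(m,\delta)\ge e^{-\delta^2/4}$.

### Step 3: a weight gives an estimate of $h$

Let $G=D\psi(\theta)$ and $Z=G(\operatorname{conv}\Gamma)$. This is a compact convex subset of the real Euclidean space $(\mathbb C^N,\|\cdot\|_\theta)$. Let $\Delta$ be its diameter.

Given a weight $w$ with $a^*w\ne0$, rescale it so that $a^*w=1$, which does not change its loss. Put $z=\sqrt n\,(w-\psi(\theta))$. If $a^*w=0$, put $z=0$. Project $z$ onto $Z$, apply a fixed real-linear right inverse of $G:\mathbb R^d\to G\mathbb R^d$, and call the result $T=T(w)$. It is a bounded Borel function of $w$.

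We claim that, uniformly in $w\in\mathbb C^N$ and $h\in\Gamma$,

$$
nL(w;\theta_h)\ \ge\ \|GT-Gh\|_\theta^2-o(1)\ =\ \sum_s\lambda_s(T_s-h_s)^2-o(1). \tag{8}
$$

Write $L=L(w;\theta_h)$. Both $GT$ and $Gh$ lie in $Z$, so the claim is immediate if $nL\ge\Delta^2$. Suppose instead that $nL<\Delta^2<n$. Then $L<1$, so $a^*w\neq0$, and

$$
\begin{aligned}
\|GT-Gh\|_\theta\le\|z-Gh\|_\theta
&=\sqrt n\,\|w-\psi(\theta_h)\|_\theta+o(1)\\
&=(1+o(1))\sqrt{\frac{nL}{1-L}}+o(1)\\
&=\sqrt{nL}+o(1).
\end{aligned}
$$

The first line holds because projection onto a convex set is nonexpansive and $\psi$ is differentiable. The second uses (4) at $\theta_h$ and the convergence of $\|\cdot\|_{\theta_h}$ to $\|\cdot\|_\theta$. The third uses $nL<\Delta^2$. Squaring proves (8).

Now let $\hat w$ be any rule. Combine (8) with (7), taking $U=T_s(\hat w)$ for each $s$:

$$
\max_{h\in\Gamma}\ n\,\mathbb E_{\theta_h}L(\hat w;\theta_h)\ \ge\ b(m,\delta)\,C(\theta)-o(1).
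$$

The $o(1)$ term does not depend on $\hat w$. The finite set $\Gamma$ lies in every sufficiently large ball, also in the original coordinates. So the left side of (2) is at least $b(m,\delta)C(\theta)$. Let $m\to\infty$ and then $\delta\to0$.

This proves (a). It also proves (2) in every Gaussian model with nonsingular $J$. ∎

## 4. The upper bound

**Proposition.** *Consider a Gaussian model in which $R$ is injective on $\Theta$ and $DR(t)$ is injective for every $t\in\Theta$. Let $y$ be as in (1), and let $\hat w$ be any rule equal to $\psi(y)$ whenever $y\in\Theta$. Let $\Theta_0$ be a compact subset of the interior of $\Theta$, and put $X_i=\hat R_i-R(\theta)$. There is a constant $c$ such that, for every $\theta\in\Theta_0$ and every sample,*

$$
\Big|\sqrt{L(\hat w;\theta)}-|B_\theta X_2|_M\Big|\le c\,\big(\|X_1\|^2+\|X_2\|^2\big). \tag{9}
$$

*Consequently (3) holds.*

**Proof.** Put $\varepsilon=\|X_1\|+\|X_2\|$. All implied constants depend only on the model, $\Theta$ and $\Theta_0$.

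*The pilot.* For $t,t'\in\Theta$ we have $|t-t'|=O(\|R(t)-R(t')\|)$. If not, there are $t_k\ne t_k'$ with $\|R(t_k)-R(t_k')\|/|t_k-t_k'|\to0$. Pass to a subsequence along which $t_k$, $t_k'$ and the unit vectors $(t_k-t_k')/|t_k-t_k'|$ converge, to $t$, $t'$ and $v$. Then $R(t)=R(t')$, so $t=t'$. Hence $DR(t)v=0$, a contradiction.

By minimality, $\|\hat R_1-R(\tau)\|\le\|X_1\|$. So $\|R(\tau)-R(\theta)\|\le2\|X_1\|$, and $|\tau-\theta|=O(\varepsilon)$.

*The scoring step.* By definition, $B_tDR(t)$ is the identity. Therefore

$$
y-\theta=B_\tau X_2+B_\tau\big[R(\theta)-R(\tau)-DR(\tau)(\theta-\tau)\big].
$$

The bracket is $O(\varepsilon^2)$ by Taylor's theorem. The map $t\mapsto B_t$ is smooth, hence bounded and Lipschitz on $\Theta$. It follows that

$$
|y-\theta|=O(\varepsilon),\qquad y-\theta=B_\theta X_2+O(\varepsilon^2), \tag{10}
$$

where the first bound comes directly from (1) and the pilot bounds.

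*The loss.* We claim that

$$
\sqrt{L(\hat w;\theta)}=|y-\theta|_M+O(|y-\theta|^2). \tag{11}
$$

Let $\rho>0$ be the distance from $\Theta_0$ to the complement of $\Theta$. If $|y-\theta|<\rho$, then $\hat w=\psi(y)$. In that case (4) gives $\sqrt L=e+O(e^2)$, and Taylor's theorem gives $e=|y-\theta|_M+O(|y-\theta|^2)$. If $|y-\theta|\ge\rho$, then $\sqrt L\le1$ and $|y-\theta|_M$ are each $O(|y-\theta|^2)$. This proves (11), and (10) and (11) give (9).

*Expectations.* Each entry of $X_i$ is an average of $n_i$ centred i.i.d. variables with uniformly bounded fourth moments. Expanding the fourth power gives $\mathbb E\|X_i\|^4=O(n_i^{-2})$. So the right side of (9) has $L^2$ norm $O(1/n_1+1/n_2)$.

The vector $B_\theta X_2$ is $J^{-1}$ times an average of $n_2$ independent scores. It therefore has mean zero and covariance $J^{-1}/n_2$, and

$$
\mathbb E|B_\theta X_2|_M^2=C(\theta)/n_2 .
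$$

The triangle inequality in $L^2$ now gives (3). ∎

**Measurability of the pilot.** The function $F(t)=\|\hat R_1-R(t)\|$ is measurable in the data and continuous in $t$. The minimum over $\Theta$ of any such function is measurable, since it is an infimum over a countable dense set. By compactness, the least first coordinate of a minimiser is

$$
\tau_1=\lim_{k\to\infty}\min_{t\in\Theta}\big[t_1+k\,(F(t)-\min F)\big],
$$

so it is measurable. Replace $F$ by $F+|t_1-\tau_1|$ and repeat with the next coordinate.

## 5. The array satisfies the hypotheses

Let $K\le N-1$. The entry of $N R(\theta)$ in position $(\nu,\nu')$ is the value of

$$
\Lambda_\theta(Q)=N\sigma^2\int_0^1Q(x)\,dx+\sum_{j=1}^Kp_jQ(\phi_j)
$$

at $Q(x)=e^{2\pi i(\nu-\nu')x}$. So, for each fixed trigonometric polynomial $Q$ of degree at most $N-1$, the number $\Lambda_\theta(Q)$ is a linear function of $R(\theta)$.

Given $\theta$, put

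$$
g(x)=\prod_{k=1}^K\sin^2\pi(x-\phi_k),\qquad g_j(x)=\prod_{k\ne j}\sin^2\pi(x-\phi_k).
$$

These have degrees $K$ and $K-1$.

*$R$ is injective.* Suppose $R(\theta)=R(\theta')$. By symmetry we may assume $\sigma^2\le\sigma'^2$. Taking $Q=g$ gives

$$
0=N(\sigma'^2-\sigma^2)\int_0^1g+\sum_jp_j'\,g(\phi_j').
$$

Every term is nonnegative, so every term vanishes. Thus $\sigma'^2=\sigma^2$ and each $\phi_j'$ is a zero of $g$. The ordering forces $\phi'=\phi$. Taking $Q=g_j$ then gives $p_j'=p_j$.

*$DR$ is injective.* Let $(\dot\phi,\dot p,\dot s)$ be a variation of $(\phi,p,\sigma^2)$ in its kernel. Then

$$
N\dot s\int_0^1Q+\sum_j\big[\dot p_jQ(\phi_j)+p_j\dot\phi_jQ'(\phi_j)\big]=0
$$

for every such $Q$. The choice $Q=g$ gives $\dot s=0$. Next, $Q(x)=g_j(x)\sin2\pi(x-\phi_j)$ gives $\dot\phi_j=0$. Finally, $Q=g_j$ gives $\dot p_j=0$.

Hence $J$ is nonsingular, Section 3 gives (2), and the Proposition gives (c). ∎

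## 6. The value of the constant

In a Gaussian model, let a dot denote the derivative in a direction $h$. Differentiating $R\psi=Pa$ and $a^*\psi=1$ gives

$$
\dot R\psi+R\dot\psi=\dot Pa,\qquad a^*\dot\psi=0. \tag{12}
$$

Put

$$
u=R^{1/2}\psi/\sqrt P,\qquad v=R^{1/2}\dot\psi/\sqrt P,\qquad E=R^{-1/2}\dot RR^{-1/2}.
$$

Then $|u|=1$, and (12) says that $Eu+v\in\mathbb Cu$ and $v\perp u$. So $v=-(I-uu^*)Eu$. In an orthonormal basis that begins with $u$,

$$
h^\top Mh=|v|^2=\sum_{i\ge2}|E_{i1}|^2,\qquad h^\top Jh=\sum_{i,j}|E_{ij}|^2 . \tag{13}
$$

Since $E$ is Hermitian, $0\preceq M\preceq J/2$.

### End of the proof of (b)

The eigenvalues of $J^{-1}M$ lie in $[0,\frac12]$, and $M=\operatorname{diag}(M_L,0)$ has rank at most $2K$. Hence $C\le K$.

Suppose $C=0$. Then $M=0$, so $D\psi=0$. By (12), $\dot R\psi\in\mathbb Ca$ in every direction. Put $q=a(\phi_1)$ and $q'=a'(\phi_1)$. The available values of $\dot R$ include

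$$
I,\qquad qq^*,\qquad q'q^*+qq'^* .
$$

The first shows that $\psi$ is a nonzero multiple of $a$. With $\alpha=q^*a$ and $\alpha'=q'^*a$, the other two show that $\alpha q$ and $\alpha q'+\alpha'q$ lie on the line $\mathbb Ca$. The vectors $q,q'$ are linearly independent because $N\ge2$, so $\alpha=0$. Then $\alpha'q$ is both parallel and orthogonal to $a$, so $\alpha'=0$.

Thus $\phi\mapsto a(\phi)^*a$ has a multiple zero at $\phi_1$. But this function is a nonvanishing factor times $1+\zeta+\dots+\zeta^{N-1}$, where $\zeta=e^{2\pi i(\phi_0-\phi)}$, and all its zeros are simple. Therefore $C>0$. ∎

### Proof of (d)

Use $R$ itself as the parameter. Then $E$ ranges over all Hermitian matrices. By (13), $J^{-1}M$ has eigenvalue $\frac12$ on the $2(N-1)$ real coordinates of $E_{21},\dots,E_{N1}$, and eigenvalue $0$ on the rest. So $C=N-1$, and Section 3 gives (2).

In this model $DR$ is the identity, and hence so is $B_t$. If both blocks are the whole sample, then $y$ is the sample covariance, whatever the pilot. The Proposition therefore applies to SMI, with $\Theta$ any closed ball in the positive definite cone. It gives $n\,\mathbb EL=N-1+O(n^{-1/2})$ locally uniformly. ∎
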